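# A Céa lemma for conditionally stable ill-posed problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a linear ill-posed problem with modulus of conditional stability $\eta$, the least squares method of Dahmen, Monsuur and Stevenson has error at most $\eta(C(\tau+E))$. Here $\tau$ is the noise level and $E$ is the best approximation error of the trial space. We add one term to their functional and obtain the bound $C(E+\tau+\eta(\tau))$, with the same trial space and no extra smoothness of the solution. The method needs no knowledge of $E$. For the Poisson and heat equations the added term is explicit and has rank polylogarithmic in $1/\tau$. The finite element rate $h^{\alpha k}$ then becomes the best approximation rate $h^k$.

## 1. Known results and what is new

Let $X,V,H$ be real Hilbert spaces, and let $A:X\to V$ and $L:X\to H$ be bounded and linear, with $(A,L)$ injective. *Conditional stability* [DMS, Assumption 2.1] means that, for some $j:X\to[0,\infty)$,
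$$j(z)\le \eta_M(\|Az\|)\quad\text{whenever }\|Lz\|\le M, \tag{1}$$
where $\eta_M$ is nondecreasing and $\eta_M(0+)=0$. We want to recover $u\in X$ from $f\in V$, knowing that
$$\|f-Au\|\le\tau,\qquad \|Lu\|\le M,\qquad 0<\tau\le M.$$
For exact data, any $\tau\in(0,M]$ may be used.

Let $X^\delta\subset X$ be finite dimensional and put $E=\min_{z\in X^\delta}\|u-z\|_X$. As in [DMS], we use a computable Hilbert seminorm $\|\cdot\|_\delta$ on $V$ such that, for some $\varrho\in(0,1]$,
$$\|g\|_\delta\le\|g\|\quad(g\in V),\qquad \|Az\|_\delta\ge\varrho\|Az\|\quad(z\in X^\delta). \tag{2}$$
Up to scaling, this is their inf-sup condition. It is verified for finite element spaces in [DMS, §7] and [MS, §4]. Constants in $\lesssim$ may depend on the problem and on $\varrho$, but not on $u,f,\tau,M$ or $X^\delta$.

### Previous results

The main theorem of [DMS] (Theorems 2.2 and 4.1) concerns the minimizer over $X^\delta$ of
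$$\|Az-f\|_\delta^2+\varepsilon^2\|Lz\|^2. \tag{3}$$
If $\varepsilon\eqsim(\tau+E)/M\lesssim1$, its error $e$ satisfies
$$j(e)\le\eta_{CM}\big(C(\tau+E)\big). \tag{4}$$

For unique continuation with Hölder exponent $\alpha$ and elements of degree $k$, this gives the rate $h^{\alpha k}$. Burman, Nechita and Oksanen [BNO] and Burman and Lu [BL] obtain the same rate by other methods. The best rate I know is $h^{\alpha(k+1)}$ in $L^2$, due to Monsuur and Stevenson [MS], who apply (4) to an ultra-weak formulation. On the whole domain, the known rates are logarithmic in $h$. Full rates are known under the additional assumption that the boundary trace lies in a given finite dimensional space [BO2, BOZ].

### New results

The table takes $M=1$ and omits constants.

| Problem | Previous bound | This paper | Rank of the added term |
|---|---|---|---|
| General, $j$ a bounded Hilbert seminorm | $\eta(E+\tau)$ | $E+\tau+\eta(\tau)$ | $\le\dim X^\delta$ |
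| Poisson: Cauchy problem and unique continuation, interior error | $(E+\tau)^\alpha$ | $E+\tau^\alpha$ | $\lvert\log\tau\rvert^{d-1}$ |
| Heat equation: data assimilation | $(E+\tau)^\alpha$ | $E+\tau^\alpha$ | $\lvert\log\tau\rvert^{2d+2}$ |
| Poisson: error on the whole domain | $\lvert\log(E+\tau)\rvert^{-\sigma}$ | $E+\lvert\log\tau\rvert^{-\sigma}$ | $\lvert\log\tau\rvert^{3d}$ |

The first row is an existence result, and the other rows use explicit test functions. They cover all the worked examples of [DMS] that are not already Lipschitz stable. Section 7 compares the exponents precisely. Proposition 8 shows that the new term is needed: the minimizer of (3) does not reach these rates for any $\varepsilon$.

The noise term is unavoidable. If $\|Az\|\le\tau$ and $\|Lz\|\le M$, then $f=0$ is admissible for both $u=z$ and $u=-z$. Every method therefore has error at least $j(z)$ for one of them.

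Our results do not conflict with the optimality theorem of [BNO]. That theorem restricts the balance between the mesh rate and the amplification of noise, and Theorem 6 attains this balance.

## 2. The method and the abstract theorem

A *test system* consists of:

- a Hilbert space $X_0\supset X$ with $\|z\|_0\le\|z\|_X$;
- a Hilbert space $Z$ and a bounded linear map $T:Z\to X_0$;
- a bilinear form $b$ on $V\times Z$ with $|b(g,\theta)|\le\|g\|\,\|\theta\|$ and $b(Az,\theta)=(z,T\theta)_0$ for $z\in X$.

Every closed subspace $Z\subset V$ gives a *canonical* test system, with $X_0=X$, $b=(\cdot,\cdot)_V$ and $T=A^*$.

For $\mu,\varepsilon\in(0,1]$, $g\in V$ and $w\in X_0$, define
$$[g]_\mu=\sup_{0\ne\theta\in Z}\frac{b(g,\theta)}{(\|T\theta\|_0^2+\mu^2\|\theta\|^2)^{1/2}},\qquad |w|_Z=\sup_{0\ne\theta\in Z}\frac{(w,T\theta)_0}{\|\theta\|}.$$
Both are zero if $Z=\{0\}$. The first is a Hilbert seminorm, and
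$$[Az]_\mu\le\|z\|_0,\qquad [g]_\mu\le\|g\|/\mu. \tag{5}$$

Our functional is
$$J_{\mu,\varepsilon}(z)=\|Az-f\|_\delta^2+[Az-f]_\mu^2+\varepsilon^2\|Lz\|^2 .$$
By (2) and the injectivity of $(A,L)$, it has a unique minimizer $u_{\mu,\varepsilon}\in X^\delta$.

If $Z$ has a finite basis $(\theta_i)$, then $[g]_\mu^2=\mathbf b^\top\mathbf G^{-1}\mathbf b$, where $\mathbf b_i=b(g,\theta_i)$ and $\mathbf G_{ik}=(T\theta_i,T\theta_k)_0+\mu^2(\theta_i,\theta_k)$. So the normal equations of (3) receive a positive semidefinite update of rank at most $\dim Z$.

**Algorithm.** For $s=\tau,2\tau,4\tau,\dots$, minimize $J_{\tau/s,\,s/M}$ over $X^\delta$. Stop at the first $s$ for which the minimum is at most $4s^2$, and return the minimizer $u^\delta$.

The denominator in $[\cdot]_\mu$ is a regularized form of the optimal test norm used for well-posed problems [ZMD, CDW]. The stopping rule is a variant of Morozov's discrepancy principle.

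Put $C_0=(1+\|A\|^2+\|L\|^2)^{1/2}$. Whenever the algorithm is used, we assume $8C_0E\le M$. This corresponds to the condition $\varepsilon\lesssim1$ in (4).

**Theorem 1.** Assume (1) and (2), and let $e=u-u^\delta$.

**(a)** For every test system, the algorithm stops with $s\le\max(\tau,8C_0E)\le M$, and
$$\|Ae\|\lesssim\tau+E,\qquad\|Le\|\le4M.$$
In particular, (4) holds. Moreover, there are $y,w\in X_0$ with
$$e=y+w,\qquad\|y\|_0\le4s,\qquad|w|_Z\le4\tau. \tag{6}$$

**(b)** Let $j$ be a seminorm with $j\lesssim\|\cdot\|_X$. For the canonical system with $Z=V$,
$$j(u-u^\delta)\lesssim E+\tau+\eta_M(\tau). \tag{7}$$

**(c)** Let $j(z)=\|Uz\|_{\widetilde H}$, where $U$ is a bounded linear map into a Hilbert space $\widetilde H$. Then (7) holds for a canonical system with $\dim Z\le\dim X^\delta$, where $Z$ is independent of $u$ and $f$.

We first treat fixed parameters.

**Lemma 2.** Fix $\mu,\varepsilon\in(0,1]$. Write $J=J_{\mu,\varepsilon}$, $e=u-u_{\mu,\varepsilon}$ and $\Theta=J(u)^{1/2}+J(u_{\mu,\varepsilon})^{1/2}$. Then
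$$J(u_{\mu,\varepsilon})^{1/2}\le J(u)^{1/2}+C_0E,\qquad \|Ae\|\le\varrho^{-1}(\Theta+2\|A\|E),\qquad \|Le\|\le\Theta/\varepsilon.$$
Moreover, $e=y+w$ with $\|y\|_0\le\Theta$ and $|w|_Z\le\mu\Theta$.

*Proof.* Let $z^*\in X^\delta$ be the best approximation of $u$. The quantity $J(z)^{1/2}$ is a seminorm of $(Az-f,Lz)$. The triangle inequality and (5) give $J(z^*)^{1/2}\le J(u)^{1/2}+C_0E$, which proves the first claim.

The triangle inequality also gives
$$\|Ae\|_\delta^2+[Ae]_\mu^2+\varepsilon^2\|Le\|^2\le\Theta^2.$$
This proves the third claim. The second follows from (2):
$$\|Ae\|\le\|A\|E+\varrho^{-1}\|A(z^*-u_{\mu,\varepsilon})\|_\delta\le\|A\|E+\varrho^{-1}(\|A\|E+\Theta).$$

By the Riesz theorem there is $\theta_0\in Z$ with
$$(T\theta_0,T\theta)_0+\mu^2(\theta_0,\theta)=(e,T\theta)_0\qquad(\theta\in Z),$$
and $\|T\theta_0\|_0^2+\mu^2\|\theta_0\|^2=[Ae]_\mu^2\le\Theta^2$. Put $y=T\theta_0$ and $w=e-y$. Then $\|y\|_0\le\Theta$ and $(w,T\theta)_0=\mu^2(\theta_0,\theta)$. Hence $|w|_Z=\mu^2\|\theta_0\|\le\mu\Theta$. ∎

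*Proof of Theorem 1.* (a) Let $\tau\le s\le M$, $\mu=\tau/s$ and $\varepsilon=s/M$. By (5), $J(u)\le3s^2$.

The first $s=2^i\tau$ with $s\ge4C_0E$ satisfies $s\le\max(\tau,8C_0E)\le M$. For this $s$, Lemma 2 gives $\min J^{1/2}\le(\sqrt3+\frac14)s<2s$. So the algorithm stops there or earlier. When it stops we have $\Theta\le4s$, and Lemma 2 gives the remaining claims.

(b) Write $\eta=\eta_M(\tau)$. By homogeneity, (1) implies
$$j(z)\le\eta\,\max\big(\|Az\|/\tau,\ \|Lz\|/M\big)\qquad(z\in X). \tag{8}$$
For any canonical system we have $y,w\in X$, and
$$j(y)\lesssim\tau+E,\qquad\|Lw\|\le4(1+\|L\|)M.$$
If $Z=V$, then $\|Aw\|=|w|_Z\le4\tau$. So $j(w)\lesssim\eta$ by (8), and (7) follows.

(c) We use the idea of the approximate inverse [Lo]. By (8), the map $(Az/\tau,Lz/M)\mapsto Uz$ has norm at most $\eta$. Extend it to $V\times H$ with the same norm. This gives
$$U=\tau^{-1}R_1A+M^{-1}R_2L,\qquad\|R_1\|,\|R_2\|\le\eta.$$
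Let $F\subset\widetilde H$ be finite dimensional, and take $Z=R_1^*F$. For every unit vector $\xi\in F$,
$$(Uw,\xi)=\tau^{-1}(Aw,R_1^*\xi)+M^{-1}(R_2Lw,\xi)\le\eta\big(|w|_Z/\tau+\|Lw\|/M\big)\lesssim\eta.$$
So the orthogonal projection of $Ue=Uy+Uw$ onto $F$ has norm $\lesssim E+\tau+\eta$. Therefore
$$j(e)\lesssim\operatorname{dist}(Ue,F)+E+\tau+\eta. \tag{9}$$
For $F=UX^\delta$, the distance equals $\min_{z\in X^\delta}j(u-z)\lesssim E$. ∎

## 3. Explicit test spaces of small dimension

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $\omega\subset\Omega$ be open and nonempty. In the elliptic problems, $d\ge2$ and $P=-\operatorname{div}(a\nabla\,\cdot)$, where $a\in C^\infty(\mathbb R^d)$ is symmetric and uniformly positive definite. We consider four problems.

**(UC) Unique continuation.** Here $X=H^1(\Omega)$ and $Az=(Pz,z|_\omega)\in H^{-1}(\Omega)\times L^2(\omega)$. We take $j=\|\cdot\|_{H^1(G)}$ with $G\Subset\Omega$ open.

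**(UC₀) Its ultra-weak form [MS].** Here $X=L^2(\Omega)$, $Az=(Pz,z|_\omega)\in H^{-2}(\Omega)\times L^2(\omega)$, and $j=\|\cdot\|_{L^2(G)}$.

**(C) The Cauchy problem [DMS, Example 3.1].** Let $\Sigma\subset\partial\Omega$ be relatively open and nonempty. Let $Y$ be the closure in $H^1(\Omega)$ of the smooth functions with compact support in $\Omega\cup\Sigma$. Then $X=H^1(\Omega)$ and
$$Az=\Big(v\mapsto\int_\Omega a\nabla z\cdot\nabla v,\ \ z|_\Sigma\Big)\in Y'\times H^{1/2}(\Sigma),$$
where $H^{1/2}(\Sigma)$ is the trace space. We take $j=\|\cdot\|_{H^1(G)}$, with $G\subset\Omega$ open and $\overline G\subset\Omega\cup\Sigma$.

**(H) The heat equation [DMS, Example 3.2(a)].** Here $P=\partial_t-\Delta$, $I$ is a bounded open interval, and $X=L^2(I;H^1(\Omega))\cap H^1(I;H^{-1}(\Omega))$. The operator is
$$Az=(Pz,z|_{I\times\omega})\in L^2(I;H^{-1}(\Omega))\times L^2(I\times\omega).$$
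We take $j=\|\cdot\|_{L^2(I_1;H^1(\omega_1))}$, where $G=I_1\times\omega_1\Subset I\times\Omega$.

Let $Q=\Omega$ in the elliptic problems and $Q=I\times\Omega$ in (H). In all cases $X_0=L^2(Q)$, and $L$ is the embedding of $X$ into $X_0$. Functions in $X_0$ are extended by zero outside $Q$.

### A common test system

Define open sets $O\subset D$ as follows.

- In (UC) and (UC₀), $D=\Omega$ and $O=\omega$.
- In (H), $D=I\times\Omega$ and $O=I\times\omega$.
- In (C), take a ball $B\supset\overline\Omega$. Let $D$ be the component of $B\setminus(\partial\Omega\setminus\Sigma)$ that contains $\Omega$, and let $O=D\setminus\overline\Omega$. This reduction by zero extension follows [MS].

In each case $O\ne\emptyset$ and $G\Subset D$.

Let $P^t$ be the formal transpose of $P$. For $\theta=(\phi,\psi)\in\mathcal Z:=H_0^2(D)\times L^2(O)$, put $T\theta=(P^t\phi+\psi)|_Q$ and
$$b((g,q),\theta)=\begin{cases}g(\phi|_\Omega)-\int_\Sigma q\;n\cdot a\nabla\phi&\text{in (C)},\\ g(\phi)+\int_Oq\psi&\text{otherwise.}\end{cases}$$
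Integration by parts gives $b(Az,\theta)=(z,T\theta)_0$. The form $b$ is bounded, and we scale the norm of $\mathcal Z$ so that its bound is at most 1. Then every closed subspace $Z\subset\mathcal Z$ gives a test system.

Projecting $\theta$ orthogonally onto $Z$ shows that
$$|(w,T\theta)_0|\le\|\theta\|\,|w|_Z+\|T\|\operatorname{dist}(\theta,Z)\,\|w\|_0\qquad(\theta\in\mathcal Z,\ w\in X_0). \tag{10}$$

We use the known propagation of smallness. There are open sets $O'\Subset O$ and $D'\Subset D$ with $O'\cup\overline G\subset D'$, and there is $\alpha\in(0,1)$, such that
$$j(v)\lesssim\|v\|_{L^2(O')}^\alpha\|v\|_{L^2(D')}^{1-\alpha}\quad\text{whenever }Pv=0\text{ near }\overline{D'}. \tag{11}$$
In the elliptic case this follows from [ARRV, Theorem 5.1] and Caccioppoli's inequality. For the heat equation it is the estimate of [BO1] quoted in [DMS, Example 3.2(a)], applied on a smaller cylinder.

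From now on, $\ell=1+\log(M/\tau)$.

**Theorem 3.** Let $\alpha$ be any exponent for which (11) holds. In each of the four problems there is an explicit space $Z\subset\mathcal Z$, independent of $X^\delta$, $u$ and $f$, such that
$$j(u-u^\delta)\lesssim\min_{z\in X^\delta}\|u-z\|_X+\tau^\alpha M^{1-\alpha}. \tag{12}$$
Its dimension is

- $O(\ell^{d-1})$ for the Laplacian;
- $O(\ell^{2d+2})$ for the heat equation;
- $O((M/\tau)^\vartheta)$ for variable $a$, where $\vartheta>0$ is arbitrary and the constants depend on $\vartheta$.

To bring the error down to $\tau^\alpha M^{1-\alpha}$, the bound (4) requires $E\lesssim\tau$. The bound (12) requires only $E\lesssim\tau^\alpha M^{1-\alpha}$. If $E$ decays like a power of $\dim X^\delta$, this reduces the number of unknowns from $\mathcal N$ to $O(\mathcal N^\alpha)$, including those of $Z$.

The idea is that only a smooth family of functionals of the residual is amplified by the ill-posedness. It is enough for $Z$ to approximate this family.

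### The test functions

Let $\Phi(x,x')$ be the Newton kernel, the causal heat kernel, or, for variable $a$, the Dirichlet Green function of a ball containing $\overline D$. In (H), $x$ and $x'$ are space-time points. Write $\Phi_x=\Phi(x,\cdot)$, and let $\mathcal S$ be the operator with kernel $\Phi$. We use these classical facts.

1. Off the diagonal, $\Phi$ is smooth and $P_x\Phi=P^t_{x'}\Phi=0$.
2. $\mathcal SPv=v$ for every distribution $v$ with compact support in $D$.
3. For $\chi\in C_c^\infty(D)$, the map $g\mapsto\mathcal S(\chi g)$ is bounded from $H^{-1}(D)$ to $H^1(D)$ and from $H^{-2}(D)$ to $L^2(D)$ in the elliptic case. In (H) it is bounded from $L^2(I;H^{-1}(\Omega))$ to $L^2(I;H^1(\Omega))$.
4. On compact sets off the diagonal, $|\partial^\beta\Phi|\le C^{|\beta|+1}(|\beta|!)^\kappa$. Here $\kappa=1$ for the Newton kernel and $\kappa=2$ for the heat kernel.

Fix $\chi\in C_c^\infty(D)$ equal to 1 near $\overline{D'}$, and $\zeta\in C_c^\infty(O)$ equal to 1 near $\overline{O'}$. For $x$ near $\overline{O'}$, define
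$$\theta_x=\big((\zeta-\chi)\Phi_x,\ -[P^t,\zeta]\Phi_x\big)\in C_c^\infty(D)\times C_c^\infty(O).$$
Here $[P^t,\zeta]$ is the commutator. Both components are smooth, because $\zeta-\chi$ and the coefficients of the commutator vanish near $x$. Put
$$\gamma_Z=\sup_{x\in O'}\operatorname{dist}(\theta_x,Z).$$

**Proposition 4.** Let $z\in X$ and $z=y+w$ with $y,w\in X_0$. Then, uniformly in $Z$,
$$j(z)\lesssim\|Az\|+\|y\|_0+\big(|w|_Z+\gamma_Z\|w\|_0\big)^\alpha\|w\|_0^{1-\alpha}. \tag{13}$$

*Proof.* For $x$ near $\overline{D'}$ and $v\in L^2(D)$, put
$$k_x=-[P^t,\chi]\Phi_x,\qquad Kv(x)=\int_Dv\,k_x.$$
The kernel is smooth, so $K$ is bounded from $L^2(D)$ to $C^1(\overline{D'})$. By fact 1, $PKv=0$ near $\overline{D'}$. On $G$ we write
$$z=(z-Kz)+Ky+Kw. \tag{14}$$
The middle term satisfies $j(Ky)\lesssim\|y\|_0$.

*The term $z-Kz$.* By fact 2, on $D'$ we have
$$Kz=\mathcal S([P,\chi]z)=z-\mathcal S(\chi Pz).$$
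In (UC), (UC₀) and (H), fact 3 now gives $j(z-Kz)\lesssim\|Az\|$.

In (C), choose $z_1\in H^1(\Omega)$ with $z_1|_\Sigma=z|_\Sigma$ and $\|z_1\|_{H^1(\Omega)}\lesssim\|Az\|$. Then $j(z_1-Kz_1)\lesssim\|Az\|$. The function $z_2=z-z_1$ has zero trace on $\Sigma=D\cap\partial\Omega$, so its zero extension lies in $H^1(D)$. Restrictions of functions in $H_0^1(D)$ belong to $Y$, and hence
$$\|Pz_2\|_{H^{-1}(D)}\lesssim\|Az_2\|\lesssim\|Az\|.$$
Fact 3 applied to $z_2$ gives $j(z_2-Kz_2)\lesssim\|Az\|$.

*The term $Kw$.* For $x\in O'$ we have $(\zeta-\chi)P^t\Phi_x=0$. Therefore
$$P^t\big((\zeta-\chi)\Phi_x\big)-[P^t,\zeta]\Phi_x=-[P^t,\chi]\Phi_x=k_x.$$
Thus $Kw(x)=(w,T\theta_x)_0$. The $\theta_x$ are bounded in $\mathcal Z$, so (10) gives
$$\|Kw\|_{L^2(O')}\lesssim|w|_Z+\gamma_Z\|w\|_0.$$
Also $\|Kw\|_{L^2(D')}\lesssim\|w\|_0$. Applying (11) to $v=Kw$ finishes the proof. ∎

**Lemma 5.** Let $\Gamma\subset\mathbb R^N$ be bounded, $0<r\le1$ and $\kappa\ge1$. Let $x\mapsto\theta_x$ be a smooth map from the $r$-neighbourhood of $\Gamma$ to a Hilbert space, with
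$$\|\partial_x^\beta\theta_x\|\le C_*r^{-|\beta|}(|\beta|!)^\kappa\quad\text{for all }\beta.$$
For $n\ge1$, let $\{x_i\}$ be a maximal $\rho$-separated subset of $\Gamma$, where $\rho=rn^{1-\kappa}/(2N)$. Put
$$Z_n=\operatorname{span}\{\partial_x^\beta\theta_{x_i}:\ |\beta|<n,\ \text{all }i\}.$$
Then $\operatorname{dist}(\theta_x,Z_n)\le C_*2^{-n}$ for all $x\in\Gamma$. Moreover $\dim Z_n\le C(n^\kappa/r)^N$, where $C$ depends only on $N$ and $\operatorname{diam}\Gamma$.

*Proof.* Each $x\in\Gamma$ lies within distance $\rho$ of some $x_i$. The Taylor polynomial of degree $n-1$ at $x_i$ takes values in $Z_n$. Its remainder at $x$ is at most
$$C_*r^{-n}(n!)^\kappa\,\frac{(N\rho)^n}{n!}\le C_*2^{-n}.$$
There are $O((n^{\kappa-1}/r)^N)$ points $x_i$, and at most $n^N$ derivatives at each. ∎

*Proof of Theorem 3.* Suppose that $\gamma_Z\lesssim\tau/M$. In (6) we have $\|w\|_0\le\|Le\|+\|y\|_0\le8M$. So (13) and Theorem 1(a) give
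$$j(e)\lesssim E+\tau+\tau^\alpha M^{1-\alpha}.$$
Since $\tau\le M$, this is (12). It remains to construct $Z$ with $\gamma_Z\lesssim\tau/M$.

*Laplace and heat operators.* By fact 4, Lemma 5 applies on $\Gamma=O'$ with fixed $r$ and $C_*$. Take $Z=Z_n$ with $n=\lceil\ell/\log2\rceil$.

For the heat operator, $\kappa=2$ and $N=d+1$, so $\dim Z\lesssim\ell^{2d+2}$.

For the Laplacian, $\kappa=1$, so the number of points $x_i$ is bounded. Since $\Delta_x\theta_x=0$, the derivatives with $\beta_d\le1$ already span $Z_n$. Hence $\dim Z\lesssim\ell^{d-1}$.

*Variable coefficients.* Use tensor product B-splines of order $m\ge3$ on a uniform grid of width $h_Z$. Let $Z$ be the product of the span of those supported in $D$ and the span of those supported in $O$.

The components of $\theta_x$ are bounded in $C^m$ and are supported in fixed compact subsets of $D$ and $O$. Local spline quasi-interpolation therefore gives $\gamma_Z\lesssim h_Z^{m-2}$. Take $h_Z^{m-2}=\tau/M$. Then $\dim Z\lesssim(M/\tau)^{d/(m-2)}$, and we choose $m$ with $d/(m-2)\le\vartheta$. The Green function is used only in the analysis. ∎

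## 4. Unique continuation with no loss in the exponent

The exponent in (11) belongs to slightly smaller sets $O'$ and $D'$. For unique continuation we can keep exactly the exponent used in [BNO] and [MS].

**Theorem 6.** Consider (UC) or (UC₀) with $P=-\Delta$, $\omega\Subset\Omega$ and $j=\|\cdot\|_{L^2(G)}$. Let $\alpha\in(0,1)$ be any exponent such that
$$\|v\|_{L^2(G)}\lesssim\|v\|_{L^2(\omega)}^\alpha\|v\|_{L^2(\Omega)}^{1-\alpha}\quad\text{for all harmonic }v\in L^2(\Omega). \tag{15}$$

**(a)** The bound (12) holds for a space $Z$ of dimension $O(\ell^{d-1})$, independent of $X^\delta$, $u$ and $f$.

**(b)** Let $\varepsilon\in(0,1]$ and $\mu=\varepsilon^{(1-\alpha)/\alpha}$. There is a space $Z$ of dimension $O((1+|\log\varepsilon|)^{d-1})$ such that, for all $u\in X$ and $f\in V$,
$$\|u-u_{\mu,\varepsilon}\|_{L^2(G)}\lesssim E+\varepsilon\|u\|_{L^2(\Omega)}+\varepsilon^{1-1/\alpha}\|f-Au\|. \tag{16}$$

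If $\omega$ and $\Omega$ are concentric balls, these spaces have bases in closed form.

*Proof.* Let $K$ now be the orthogonal projection of $L^2(\Omega)$ onto the harmonic functions. Since $\|\Delta\phi\|_0\eqsim\|\phi\|_{H^2}$ on $H_0^2(\Omega)$, the space $\Delta H_0^2(\Omega)$ is closed. By Weyl's lemma, it is the orthogonal complement of the harmonic functions.

Write $z-Kz=\Delta\phi$ with $\phi\in H_0^2(\Omega)$. Then $\|\Delta\phi\|_0^2=(z,\Delta\phi)_0$, so
$$\|z-Kz\|_0\lesssim\|\Delta z\|_{H^{-2}(\Omega)}\lesssim\|Az\|.$$
This is the decomposition used in [MS, Theorem 2.2].

For $p\in L^2(\omega)$, define $\phi_p\in H_0^2(\Omega)$ by $\Delta\phi_p=(\mathrm{Id}-K)(1_\omega p)$, and put $\theta_p=(\phi_p,p)$. Then $\|\theta_p\|\lesssim\|p\|_{L^2(\omega)}$ and $T\theta_p=K(1_\omega p)$. Hence
$$(w,T\theta_p)_0=(Kw,p)_{L^2(\omega)}.$$

Fix a finite partition of $\omega$ into pieces that are small compared with $\operatorname{dist}(\omega,\partial\Omega)$. Let $\mathcal P_n$ be the space of piecewise harmonic polynomials of degree less than $n$ on this partition. Its dimension is $O(n^{d-1})$. By Taylor expansion, there is $q<1$ such that
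$$\operatorname{dist}_{L^2(\omega)}(v,\mathcal P_n)\lesssim q^n\|v\|_0\quad\text{for all harmonic }v\in L^2(\Omega).$$
With $Z=\{\theta_p:p\in\mathcal P_n\}$ we obtain
$$\|Kw\|_{L^2(\omega)}\lesssim|w|_Z+q^n\|w\|_0.$$
Now (14) and (15) give (13) with $q^n$ in place of $\gamma_Z$.

For (a), take $q^n\le\tau/M$ and argue as in Theorem 3.

For (b), take $q^n\le\mu\varepsilon$. Lemma 2 gives $\|w\|_0\le2\Theta/\varepsilon$ and $|w|_Z+q^n\|w\|_0\le3\mu\Theta$. Since $\mu^\alpha\varepsilon^{\alpha-1}=1$, (13) yields $j(e)\lesssim E+\Theta$. Finally, Lemma 2 and (5) give
$$\Theta\lesssim E+\varepsilon\|u\|_0+\|f-Au\|/\mu.$$

For concentric balls of radii $r_1<r_3$, no partition is needed. The expansion in homogeneous harmonic polynomials gives $q=r_1/r_3$. For such a polynomial $p$ of degree $i$, we have $K(1_\omega p)=q^{2i+d}p$. Thus $\phi_p=g(|x|)p$, where $g$ is the elementary solution of
$$g''+\frac{2i+d-1}{r}\,g'=1_{r<r_1}-q^{2i+d},\qquad g(r_3)=g'(r_3)=0.\qquad∎$$

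For concentric balls with the optimal exponent $\alpha$, [BNO] considers bounds of the form
$$h^{\alpha_1k}\|u\|_{H^{k+1}(\Omega)}+h^{(\alpha_2-1)k}\|f-Au\|.$$
They prove that necessarily $\alpha_1/(1+\alpha_1-\alpha_2)\le\alpha$. They ask for a method that attains equality with $\alpha_1>\alpha$. The result of [MS] corresponds to $\alpha_1=\alpha(k+1)/k$.

If $E\lesssim h^k\|u\|_{H^{k+1}}$, then (16) with $\varepsilon=h^{\alpha_1k}$ attains equality for **every** $\alpha_1\in(0,1]$. This method is linear and does not use the noise level.

## 5. The error on the whole domain

**Theorem 7.** Consider (C) or (UC) with $P=-\Delta$, and let $L$ be the identity on $H^1(\Omega)$. There are $\sigma>0$, depending only on the geometry, and an explicit space $Z$ of dimension $O(\ell^{3d})$ such that
$$\|u-u^\delta\|_{L^2(\Omega)}\lesssim\min_{z\in X^\delta}\|u-z\|_{H^1(\Omega)}+M\ell^{-\sigma}.$$

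For exact data and $\mathcal N=\dim X^\delta$, we may choose $\tau$ so that $\ell=\mathcal N^{1/(3d)}$. Then $\dim Z\lesssim\mathcal N$, and the error is $O(E+M\mathcal N^{-\sigma/(3d)})$. So an algebraic rate for $E$ gives an algebraic rate for the error, whereas (4) gives a logarithmic one.

*Proof.* Let $D_r$ and $\Omega_r$ be the sets of points of $D$ and $\Omega$ at distance greater than $r$ from the respective boundaries. Fix a ball $O'\Subset O$.

*Step 1: a chain of balls.* This step is standard; compare [ARRV]. We claim that there are $C_1,\nu\ge1$ and $c>0$ with the following property for all small $r$. If $v$ is harmonic in $D_{2r}$, with $|v|\le1$ there and $|v|\le\lambda\le1$ on $O'$, then
$$|v|\lesssim\lambda^{cr^\nu}\quad\text{on }\Omega_{C_1r}. \tag{17}$$

The uniform cone condition gives $c_0\in(0,1]$ and $t_0>0$ such that, for each $x\in\Omega$, there is a unit vector $\xi$ with
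$$x+t\xi\in\Omega,\qquad\operatorname{dist}(x+t\xi,\partial\Omega)\ge c_0t\qquad(0\le t\le t_0).$$
Put $C_1=12/c_0$. For $x\in\Omega_{C_1r}$,
$$\operatorname{dist}(x+t\xi,\partial\Omega)\ge\max(c_0t,\ C_1r-t)\ge\tfrac{c_0}3(t+C_1r)\ge4r.$$
Let $B(t)$ be the ball with centre $x+t\xi$ and radius $\rho(t)=c_0(t+C_1r)/36$. Then the concentric ball $6B(t)$ lies in $\Omega_{2r}\subset D_{2r}$.

The ball $B(t_0)$ lies in a fixed compact subset of $D$. Interior propagation of smallness gives $|v|\lesssim\lambda^c$ on it.

Starting from $t_0$, set $t_{i+1}=\max(0,t_i-\rho(t_i))$. Then $B(t_{i+1})\subset2B(t_i)$. The quantity $t_i+C_1r$ decreases geometrically, so $t_i$ reaches 0 after $m\lesssim\log(1/r)$ steps. At each step, apply the three-ball inequality
$$\sup_{2B}|v|\le C\big(\sup_B|v|\big)^\gamma\big(\sup_{6B}|v|\big)^{1-\gamma},$$
in which $C$ and $\gamma\in(0,1)$ depend only on $d$. This gives $|v(x)|\lesssim\lambda^{c\gamma^m}$, which proves (17).

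*Step 2: the test space.* If $\ell$ is below a fixed constant, the theorem follows from $\|e\|_{H^1}\le4M$ with $Z=\{0\}$. So let $\ell$ be large, and put $r=\ell^{-1/(2\nu)}$.

Let $\varphi$ be the standard mollifier, proportional to $\exp(-1/(1-|x|^2))$ on the unit ball. It satisfies $|\partial^\beta\varphi|\le C^{|\beta|+1}(|\beta|!)^2$. Put $\varphi_r=r^{-d}\varphi(\cdot/r)$ and $R=r^{-2-d/2}$. Consider the two families in $\mathcal Z$
$$(\varphi_r(x-\cdot),0),\quad x\in D_{2r},\qquad\qquad(0,\varphi_r(x-\cdot)),\quad x\in O'.$$
Lemma 5 applies to both, with $\kappa=2$, $C_*\lesssim R$, and radius a fixed fraction of $r$. Take $n=\lceil\ell/\log2\rceil$, and let $Z$ be the sum of the two resulting spaces.

Then $\dim Z\lesssim(n^2/r)^d\lesssim\ell^{3d}$. Each member of the two families has norm $\lesssim R$ and distance $\lesssim R\tau/M$ from $Z$.

*Step 3: the estimate.* Write $e=y+w$ as in (6), so that $\|w\|_0\le8M$. Let $w_r=\varphi_r*w$. On the two families, $(w,T\theta)_0$ equals $-\Delta w_r(x)$ and $w_r(x)$ respectively. By (10),
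$$|\Delta w_r|\lesssim R\tau\ \text{ on }D_{2r},\qquad|w_r|\lesssim R\tau\ \text{ on }O'.$$
Also $|w_r|\lesssim RM$ everywhere.

Subtract from $w_r$ the Newton potential of $-1_{D_{2r}}\Delta w_r$, which is $O(R\tau)$ on $D$. The difference is harmonic in $D_{2r}$. Dividing it by $CRM$ and applying (17) with $\lambda=\tau/M$ gives
$$|w_r|\lesssim RM\exp(-c\,\ell^{1/2})+R\tau\lesssim r^{1/2}M\quad\text{on }\Omega_{C_1r}.$$

On a Lipschitz domain,
$$\|e\|_{L^2(\Omega\setminus\Omega_{C_1r})}\lesssim r^{1/2}\|e\|_{H^1(\Omega)},\qquad\|e-\varphi_r*e\|_{L^2(\Omega_{C_1r})}\le r\|e\|_{H^1(\Omega)}.$$
Moreover $\varphi_r*e=\varphi_r*y+w_r$ and $\|\varphi_r*y\|_{L^2}\le4s$. Altogether,
$$\|e\|_{L^2(\Omega)}\lesssim E+\tau+r^{1/2}M.$$
Since $\tau\lesssim r^{1/2}M$, this proves the theorem with $\sigma=1/(4\nu)$. ∎

## 6. The original functional cannot reach these rates

Consider (UC) with $P=-\Delta$ and concentric balls $\omega,G,\Omega$ of radii $r_1<r_2<r_3$. The optimal exponent in (15) is
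$$\alpha=\frac{\log(r_3/r_2)}{\log(r_3/r_1)}.$$
See [BNO, Theorem 1]; in any dimension it follows by expanding in harmonic polynomials and using Hölder's inequality.

Let $X^\delta$ consist of continuous piecewise linear functions on shape-regular quasi-uniform meshes of width $h$. Elements at $\partial\Omega$ may be curved. Assume (2).

**Proposition 8.** Let $\alpha'>\alpha$. For all small $h$ there is a harmonic polynomial $u\ne0$ with the following property. For the exact data $f=Au$ and **every** $\varepsilon\ge0$, the minimizer $u_\varepsilon$ of (3) satisfies
$$\|u-u_\varepsilon\|_{L^2(G)}\ge h^{\alpha'}\|u\|_{H^2(\Omega)}.$$

On the same trial spaces and with exact data, Theorem 6(b) with $\varepsilon=h$ gives the error $O(h)\|u\|_{H^2(\Omega)}$.

*Proof.* Fix $r\in(r_2,r_3)$, and let $B_r$ be the concentric ball of radius $r$. We first prove a discrete Poincaré inequality of the type used in [BHL]:
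$$\|z\|_{L^2(B_r)}\lesssim h^{-1}\|Az\|\qquad(z\in X^\delta). \tag{18}$$

Let $F$ run over the faces in a slightly larger ball. Only the normal component of $\nabla z$ jumps across $F$. Testing $\Delta z$ with $\sum_Fh[\partial_nz]_F\,b_F$, where $b_F$ is the face bubble, gives
$$\sum_Fh\|[\nabla z]_F\|_{L^2(F)}^2\lesssim\|\Delta z\|_{H^{-1}(\Omega)}^2.$$
Let $g$ be the continuous piecewise linear field obtained by averaging $\nabla z$ at the vertices. By scaling,
$$h^{-1}\|g-\nabla z\|_{L^2(B_r)}+\|\nabla g\|_{L^2(B_r)}\lesssim\Big(\sum_Fh^{-1}\|[\nabla z]_F\|_{L^2(F)}^2\Big)^{1/2}\lesssim h^{-1}\|Az\|.$$
Two applications of Poincaré's inequality give an affine function $p$ with $\|z-p\|_{L^2(B_r)}\lesssim h^{-1}\|Az\|$. Since
$$\|p\|_{L^2(B_r)}\lesssim\|p\|_{L^2(\omega)}\le\|Az\|+\|z-p\|_{L^2(B_r)},$$
the bound (18) follows.

Put $\alpha_r=\log(r/r_2)/\log(r/r_1)$. Conditional stability on $B_r$ [MS, Theorem 2.2] and (18) give, for $z\in X^\delta$,
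$$\|z\|_{L^2(G)}\lesssim\|Az\|^{\alpha_r}\big(\|Az\|+\|z\|_{L^2(B_r)}\big)^{1-\alpha_r}\lesssim h^{\alpha_r-1}\|Az\|.$$

Comparing with $z=0$ in (3) and using (2) gives
$$\|Au_\varepsilon\|\le2\varrho^{-1}\|f\|=2\varrho^{-1}\|u\|_{L^2(\omega)}.$$
Let $u$ be a homogeneous harmonic polynomial of degree $n$. Then, for all $\varepsilon\ge0$,
$$\|u_\varepsilon\|_{L^2(G)}\le Ch^{\alpha_r-1}(r_1/r_2)^n\|u\|_{L^2(G)}.$$
Choose the least $n$ for which the factor on the right is at most $\frac12$. Then $n\eqsim|\log h|$ and $(r_1/r_2)^n\gtrsim h^{1-\alpha_r}$.

We have $\|u\|_{H^2(\Omega)}\lesssim n^2\|u\|_{L^2(\Omega)}$ and $r_2/r_3=(r_1/r_2)^{\alpha/(1-\alpha)}$. Therefore
$$\|u-u_\varepsilon\|_{L^2(G)}\ge\tfrac12\|u\|_{L^2(G)}\gtrsim|\log h|^{-2}\,h^{\alpha(1-\alpha_r)/(1-\alpha)}\|u\|_{H^2(\Omega)}.$$
For $r$ close enough to $r_3$, the exponent of $h$ is smaller than $\alpha'$. ∎

## 7. Scope

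Theorem 1 keeps the original modulus $\eta$, but its test space is not explicit in general. Theorem 6 keeps the original Hölder exponent. Its test functions are in closed form for concentric balls, and otherwise solve well-posed problems that do not depend on the mesh or the data.

Theorems 3 and 7 are explicit on every Lipschitz domain. Their exponents come from (11) and (17), and I do not claim that these are the best possible ones. By Theorem 1(a), the bound (4) with the original modulus always holds as well.

As in [DMS], integrals are assumed to be evaluated exactly. The statements about cost count unknowns; quadrature and rounding errors are not analysed.
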